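\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\stackrel{d}{\to}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{On the length of a memory game: a short proof of asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acan and Hitczenko showed that the length of a memory game is asymptotically
normal. They did so by proving central limit theorems for the number of blocks
of each length, and for the number of blocks of even length, in a random deal.
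We give a short, self-contained proof of these results. We write the
characteristic function of an arbitrary bounded block statistic as one contour
integral and compare it with the integral that counts all deals. No urn theory,
martingales, moment bounds or truncation are needed.

The argument also gives a rate of convergence for the number of even blocks, and
it corrects the limiting variance of that number to $(4\ln2)^2-8\ln2-2$.
\end{abstract}

\section{Introduction}\label{s:intro}

In the solitaire game of memory studied by Velleman and Warrington~\cite{VW},
$n$ pairs of matching cards lie face down in a row, in uniformly random order.
A move consists of turning over one card and then another. Two matching cards
are removed, and two different ones are turned back. The player forgets nothing
and plays as follows. If she knows where both cards of a pair are, she takes
that pair. If not, she turns over the leftmost unseen card, followed by its
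partner if she has already seen the partner, and by the next unseen card
otherwise. The \emph{length of the game} is the number of moves she needs to
clear the row.

The expected length was found in~\cite{VW}, and Acan and Hitczenko~\cite{AH}
proved that the fluctuations are Gaussian. Cut the row after the second card of
every pair. The resulting pieces, called blocks, have the same joint lengths as
the degrees in the preferential attachment graph of Bollob\'as et
al.~\cite{BRST}. Up to a small error, the length of the game is determined by
the number $Y_n$ of blocks of even length.

The proof in~\cite{AH} has two parts. The joint normality of the block counts is
derived from Janson's work on P\'olya urns and plane recursive
trees~\cite{J04,J05}, a theorem on urns with immigration, and a separate
simplification of the covariances. Since $Y_n$ involves infinitely many counts,
the long blocks must then be controlled, and this takes a lengthy computation of
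first and second moments. Resnick and Samorodnitsky~\cite{RS} later proved the
joint normality by martingales, but their theorem also concerns finitely many
counts at a time. Ralaivaosaona and Wagner~\cite{RW} have a general central
limit theorem for additive functionals of increasing trees, proved by moments
and truncation. It requires a toll function that is small on large trees, which
the parity of the root degree is not.

Here we treat all block lengths at once. Our starting point is classical.
Bergeron, Flajolet and Salvy~\cite{BFS} showed that the generating function of
increasing trees with degree weights $\varphi$ is the inverse function of
$\int dt/\varphi(t)$; see~\cite{Dr,DGP} for applications to degrees in plane
recursive trees. Lemma~\ref{lem:exact} below is this fact combined with Lagrange
inversion, and we prove it directly. The usual next step would be to continue
the inverse function analytically and study its singularity~\cite{FS}. We
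instead stay in the variable $t$ and integrate along one fixed curve, the
boundary of the Stolz region familiar from Abel's limit theorem. In that region
the effect of changing \emph{all} the weights slightly is bounded by a geometric
series, so long blocks need no separate treatment. The outcome is an estimate of
quasi-power type in the sense of Hwang~\cite{Hw}. We use only Cauchy's integral
formula, L\'evy's continuity theorem and the Cram\'er--Wold device.

The results are stated in Section~\ref{s:main} and proved in
Sections~\ref{s:weights} and~\ref{s:proofs}. The limit laws of~\cite{AH} for the
first blocks and for lucky moves are neither used nor reproved.

\section{Main results}\label{s:main}

In each pair, call the left card blue and the right card red. A deal is
\emph{standard} if its red cards carry the labels $1,\dots,n$ from left to
right. Relabeling does not affect the game, so we may choose the deal uniformly
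from the $(2n-1)!!$ standard ones. A \emph{block} consists of a red card and the
maximal run of blue cards immediately before it. Let $D_{n,1},\dots,D_{n,n}$ be
the lengths of the blocks, and let $B_{n,i}$ be the number of blocks of length
$i$. We write $(a)_k=a(a-1)\cdots(a-k+1)$.

The first result is Theorem~1 of~\cite{AH}. Convergence is in the product
topology, that is, of all finite-dimensional distributions.

\begin{theorem}\label{thm:joint}
As $n\to\infty$,
\[
\frac1{\sqrt n}\left(B_{n,i}-\frac{4n}{(i+2)_3}\right)_{i\ge1}\dto (W_i)_{i\ge1},
\]
where $(W_i)$ is a centered Gaussian sequence with covariances
\begin{equation}\label{eq:cov}
\sigma_{ij}=\frac{4\delta_{ij}}{(i+2)_3}+\frac{16}{(i+2)_3(j+2)_3}-\frac{24}{(i+j+2)_4}.
\end{equation}
\end{theorem}

The second is the main theorem of~\cite{AH}, Theorem~2 there, with the variance
corrected. The arXiv version of that paper gives the value
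$(4\ln2)^2+8\ln2-13$. This comes from a shifted index in a sum, as we explain in
Remark~(a) at the end.

\begin{theorem}\label{thm:main}
Let $Y_n=\sum_{i\ge1}B_{n,2i}$. As $n\to\infty$,
\[
\frac{Y_n-(3-4\ln2)n}{\sqrt n}\dto N(0,\sigma^2),
\qquad \sigma^2=(4\ln2)^2-8\ln2-2\approx0.1421 .
\]
\end{theorem}

The limit law for the length $G_n$ of the game follows.

\begin{corollary}\label{cor:game}
As $n\to\infty$, we have $\big(G_n-(3-2\ln2)n\big)/\sqrt n\dto N(0,\sigma^2/4)$.
\end{corollary}

\begin{proof}
We recall the count of moves from~\cite{VW}. The player goes through the blocks
in order, starting each with a new move. A block of odd length $d$ takes
$(d-1)/2$ moves for its blue cards and one for its red card. A block of even
length $d$ takes $d/2$ moves to be seen and one more to remove the pair of its
red card, except that this last move is saved if the block ends with two
matching cards. If $L_n$ is the number of moves saved, then
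\[
G_n=\sum_{k=1}^n\frac{D_{n,k}+1}2+\frac{Y_n}2-L_n=\frac{3n}2+\frac{Y_n}2-L_n.
\]
Each of the $2n-1$ pairs of adjacent positions holds matching cards with
probability $1/(2n-1)$. Hence $\E L_n\le1$, so $L_n/\sqrt n\to0$ in probability,
and Theorem~\ref{thm:main} applies.
\end{proof}

Both theorems are special cases of one statement. Let $U$ have density $2(1-t)$
on $(0,1)$, and given $U=t$ let $D$ be geometric:
\[
\PP(D=d\mid U=t)=(1-t)t^{d-1},\qquad d\ge1.
\]
Then $\PP(D=d)=\int_0^12(1-t)^2t^{d-1}\,dt=4/(d+2)_3$. This is the usual mixture
representation of a Yule--Simon distribution.

\begin{theorem}\label{thm:general}
Let $f:\{1,2,\dots\}\to\mathbb R$ be bounded, and put
\[
\mu_f=\E f(D),\qquad \sigma_f^2=\var f(D)-2\var\big(\E[f(D)\mid U]\big).
\]
Then $\sigma_f^2\ge0$ and, as $n\to\infty$,
\[
\frac1{\sqrt n}\Big(\sum_{k=1}^nf(D_{n,k})-n\mu_f\Big)\dto N(0,\sigma_f^2).
\]
\end{theorem}

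\section{Weighted blocks}\label{s:weights}

Give a block of length $d$ a complex weight $x_d$, where the sequence $(x_d)$ is
bounded and $x_1\ne0$. In this section we estimate $\E\prod_kx_{D_{n,k}}$. For
$|t|<1$ and for $t$ near $0$, respectively, define
\[
\varphi(t)=\sum_{d\ge1}x_dt^{d-1},\qquad \psi(t)=\int_0^t\frac{2\,ds}{\varphi(s)}.
\]
When all the weights equal $1$, the function $\psi$ is
$\psi_0(t)=t(2-t)=1-(1-t)^2$.

\subsection{An exact formula}

\begin{lemma}\label{lem:exact}
Let $c_n=2^{-2n-1}\binom{2n}n$. For $n\ge1$,
\[
c_n\,x_1\,\E\prod_{k=1}^nx_{D_{n,k}}=\Res_{t=0}\psi(t)^{-n-1}.
\]
In particular, the residue of $\psi_0^{-n-1}$ at $0$ is $c_n$.
\end{lemma}

\begin{proof}
Put a marker at the right end of the deal and count it as an extra block, of
length $D_{n,n+1}=1$. Every standard deal of size $n+1$ arises exactly once from
a standard deal of size $n$ as follows: insert the blue card $n+1$ immediately
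before one of the $2n+1$ symbols, replace the marker by the red card $n+1$, and
append a new marker. This lengthens one block by $1$ and adds a block of length
$1$. A block of length $d$ is the one lengthened in $d$ of the choices.

Let $\varphi_d=\varphi^{(d-1)}/(d-1)!$, so that $\varphi_1=\varphi$,
$\varphi_d(0)=x_d$ and $\varphi_d'=d\varphi_{d+1}$. Summing over the standard
deals of size $n$, put
\[
Q_n(t)=\sum\ \prod_{k=1}^{n+1}\varphi_{D_{n,k}}(t).
\]
Then $Q_0=\varphi$, and by the product rule the construction above says that
$Q_{n+1}=\varphi\,Q_n'$. In the local coordinate $z=\psi(t)$ we have
$\varphi\,\frac d{dt}=2\frac d{dz}$ and $Q_0=2\frac{dt}{dz}$. Therefore
$Q_n=2^{n+1}\big(\frac d{dz}\big)^n\frac{dt}{dz}$, and Cauchy's formula on a
small loop around $0$ gives
\[
Q_n(0)=\frac{2^{n+1}n!}{2\pi\ii}\oint\frac{dt}{dz}\,\frac{dz}{z^{n+1}}
=\frac{2^{n+1}n!}{2\pi\ii}\oint\frac{dt}{\psi(t)^{n+1}} .
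\]
Finally, $Q_n(0)=(2n-1)!!\,x_1\E\prod_{k\le n}x_{D_{n,k}}$ and
$(2n-1)!!=2^{n+1}n!\,c_n$.
\end{proof}

\subsection{Weights close to one}

Let $g(t)=(1-t)\varphi(t)$. For $0<t<1$ this is $\E[x_D\mid U=t]$.

\begin{proposition}\label{prop:power}
There is an absolute constant $\eps_0>0$ such that if
$\sup_d|x_d-1|\le\eps\le\eps_0$, then for all $n\ge1$
\[
\E\prod_{k=1}^nx_{D_{n,k}}=\big(1+O(\eps)\big)\rho^{-n},
\qquad\text{where}\quad \rho=\int_0^1\frac{2(1-t)}{g(t)}\,dt=\E\,\frac1{g(U)}.
\]
The implied constant is absolute.
\end{proposition}

\begin{proof}
All implied constants in this proof are absolute, and $\eps_0$ is taken
sufficiently small. Write $r=|1-t|$ and let
\[
K=\{t\in\mathbb C:\ |1-t|+4|t|\le4\}.
\]
This set is compact and convex, has $0$ in its interior, and lies in the open
unit disc except for the point $1$. In particular, $r\le2$ on $K$. Let $\Gamma$
be its positively oriented boundary.

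\medskip\noindent\textbf{Comparison of $\psi$ with $\psi_0$.}
On $K\setminus\{1\}$,
\[
|g(t)-1|=\Big|(1-t)\sum_{d\ge1}(x_d-1)t^{d-1}\Big|\le\frac{\eps\,|1-t|}{1-|t|}\le4\eps.
\]
So $\psi$ extends to $K\setminus\{1\}$, with
$\psi'(t)=2(1-t)/g(t)=2(1-t)(1+O(\eps))$. As this derivative is bounded, $\psi$
extends continuously to $K$, with $\psi(1)=\rho$. Integration over the segments
$[0,t]$ and $[t,1]$ gives
\[
\psi(t)=t\big(2-t+O(\eps)\big),\qquad \rho-\psi(t)=(1-t)^2\big(1+O(\eps)\big).
\]
By the first estimate, $\rho=1+O(\eps)$, and $0$ is the only zero of $\psi$ in
$K$ because $|2-t|\ge1$. Dividing the second by $\rho$, we get
\begin{equation}\label{eq:close}
\psi(t)/\rho=\psi_0(t)+O(\eps r^2),\qquad t\in K.
\end{equation}

\medskip\noindent\textbf{A lower bound on $\Gamma$.}
For $t\in\Gamma$ we have $|t|=1-r/4\ge1/2$ and $0\le1-|t|^2\le r/2$. The
parallelogram law gives $|2-t|^2=2+2r^2-|t|^2$, and so
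\[
|\psi_0(t)|^2=1-(1-|t|^2)^2+2r^2|t|^2\ge1+r^2/4 .
\]
Since $r\le2$, it follows that $|\psi_0(t)|\ge1+r^2/10$. By~\eqref{eq:close},
every $w$ on the segment from $\psi_0(t)$ to $\psi(t)/\rho$ then satisfies
$|w|\ge1+r^2/20\ge e^{r^2/40}$. Integrating the derivative of $w^{-n-1}$ over
this segment, we obtain
\begin{equation}\label{eq:diff}
\big(\psi(t)/\rho\big)^{-n-1}-\psi_0(t)^{-n-1}
=O\big(\eps nr^2e^{-nr^2/40}\big)=O\big(\eps e^{-nr^2/80}\big),\qquad t\in\Gamma.
\end{equation}

\medskip\noindent\textbf{Integration.}
The part of $\Gamma$ where $r\le s$ lies on the boundary of a convex subset of a
disc of radius $s$, so its length is at most $2\pi s$. Hence
\[
\int_\Gamma e^{-nr^2/80}\,|dt|\le2\pi\int_0^\infty e^{-ns^2/80}\,ds=O(n^{-1/2}).
\]
Both powers in~\eqref{eq:diff} are continuous on $K\setminus\{0\}$ and analytic
in its interior. Their residues at $0$ may therefore be computed on $\Gamma$
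(use $\lambda\Gamma$ and let $\lambda\uparrow1$). Integrating~\eqref{eq:diff}
over $\Gamma$ and applying Lemma~\ref{lem:exact}, we find that
\[
\rho^{n+1}c_nx_1\,\E\prod_{k=1}^nx_{D_{n,k}}-c_n=O(\eps n^{-1/2}).
\]
This proves the claim, since $c_n\ge1/(4\sqrt n)$ and $\rho x_1=1+O(\eps)$.
\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Subtracting a constant from $f$, we may assume that $\mu_f=0$. Implied constants
may now depend on $f$. For small real $\theta$ take $x_d=e^{\ii\theta f(d)}$, so
that $\sup_d|x_d-1|=O(|\theta|)$. With the bounded random variables
$M_1=\E[f(D)\mid U]$ and $M_2=\E[f(D)^2\mid U]$, we have uniformly
\begin{align*}
g(U)&=1+\ii\theta M_1-\tfrac12\theta^2M_2+O(|\theta|^3),\\
1/g(U)&=1-\ii\theta M_1+\tfrac12\theta^2(M_2-2M_1^2)+O(|\theta|^3).
\end{align*}
Taking expectations gives $\rho=1+\frac12\sigma_f^2\theta^2+O(|\theta|^3)$. Thus,
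by Proposition~\ref{prop:power},
\begin{equation}\label{eq:char}
\E\exp\Big(\ii\theta\sum_{k=1}^nf(D_{n,k})\Big)
=\big(1+O(|\theta|)\big)\exp\Big(-\tfrac12n\sigma_f^2\theta^2+O(n|\theta|^3)\Big).
\end{equation}
For $\theta=s/\sqrt n$ with $s$ fixed, this tends to $e^{-\sigma_f^2s^2/2}$. The
left side has modulus at most $1$, so $\sigma_f^2\ge0$, and L\'evy's continuity
theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Let $p_i=4/(i+2)_3$ and $P_i=\PP(D=i\mid U)=(1-U)U^{i-1}$. Then $\E P_i=p_i$ and
\begin{equation}\label{eq:beta}
2\,\E[P_iP_j]=4\int_0^1(1-t)^3t^{i+j-2}\,dt=\frac{24}{(i+j+2)_4}.
\end{equation}
If $f$ has finite support, then $\sum_kf(D_{n,k})=\sum_if(i)B_{n,i}$,
$\mu_f=\sum_if(i)p_i$, and
\[
\sigma_f^2=\sum_{i,j}f(i)f(j)\Big(\delta_{ij}p_i-p_ip_j-2\big(\E[P_iP_j]-p_ip_j\big)\Big)
=\sum_{i,j}f(i)f(j)\sigma_{ij}.
\]
Now apply Theorem~\ref{thm:general} and the Cram\'er--Wold device.
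\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} to the indicator $f$ of the even integers. Here
$M_1=\E[f(D)\mid U]=U/(1+U)$, so
\begin{align*}
\mu_f&=\int_0^1\frac{2t(1-t)}{1+t}\,dt
 =\int_0^1\Big(4-2t-\frac4{1+t}\Big)dt=3-4\ln2,\\
\E M_1^2&=\int_0^1\frac{2t^2(1-t)}{(1+t)^2}\,dt
 =\int_0^1\Big(6-2t-\frac{10}{1+t}+\frac4{(1+t)^2}\Big)dt=7-10\ln2 .
\end{align*}
Since $\var f(D)=\mu_f-\mu_f^2$, we conclude that
\[
\sigma_f^2=\mu_f+\mu_f^2-2(7-10\ln2)=(4\ln2)^2-8\ln2-2.\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Remarks.}
\begin{itemize}
\item[(a)] In Section~6 of the arXiv version of~\cite{AH}, the variance is
computed as $\sum_{i,j}\sigma_{2i,2j}$. By~\eqref{eq:cov}, which agrees with the
covariance formula stated there, the last term of $\sigma_{2i,2j}$ has
denominator $(2i+2j+2)_4$. The computation uses $(2i+2j+4)_4$ instead. Summing
geometric series under the integral in~\eqref{eq:beta} gives
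\[
\sum_{i,j\ge1}\frac{24}{(2i+2j+2)_4}=14-20\ln2,\qquad
\sum_{i,j\ge1}\frac{24}{(2i+2j+4)_4}=25-36\ln2 .
\]
The remaining terms add up to $(3-4\ln2)(4-4\ln2)$. Subtracting the first sum
from this gives our $\sigma^2$, and subtracting the second gives exactly
$(4\ln2)^2+8\ln2-13$. So the slip affects only the constant, and the argument
of~\cite{AH} leads to our value once it is repaired.

\item[(b)] If $\sigma_f^2>0$, the convergence in Theorem~\ref{thm:general}, and
in particular in Theorem~\ref{thm:main}, has rate $O(n^{-1/2})$ in the
Kolmogorov distance. Indeed, let $\chi_n$ be the characteristic function of the
normalized sum. By~\eqref{eq:char}, for a small $c=c(f)>0$ and $|s|\le c\sqrt n$,
\[
\chi_n(s)-e^{-\sigma_f^2s^2/2}=O\big(n^{-1/2}(|s|+|s|^3)e^{-\sigma_f^2s^2/4}\big).
\]
Esseen's smoothing inequality~\cite[Section~XVI.3]{Fe} bounds the distance by a
constant times
$T^{-1}+\int_{-T}^T|\chi_n(s)-e^{-\sigma_f^2s^2/2}|\,ds/|s|$ for every $T>0$,
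and we take $T=c\sqrt n$.
\end{itemize}

\end{document}
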